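\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\cE{{\mathcal E}}
\def\e{\epsilon}
\def\disc{\triangle}
\def\pdisc{\triangle^{*}}

\begin{document}

\title{\bf Stein Oka manifolds which are not universal for proper holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\pagestyle{plain}

\section{Introduction and the results}
\baselineskip 16pt

We write $\disc=\{z\in\C;\,|z|<1\}$, $\pdisc=\disc\setminus\{0\}$ and
$\C^*=\C\setminus\{0\}$. A complex manifold $X$ is an {\it Oka manifold} if every
holomorphic map into $X$, defined near a compact convex set $Q\subset\C^d$, is a
uniform limit on $Q$ of holomorphic maps $\C^d\to X$. Holomorphic maps from Stein
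manifolds to an Oka manifold satisfy the Runge approximation theorem, subject only to
topological conditions \cite[Theorem 5.4.4]{Fo1}.

Our main result says that this flexibility does not produce proper maps, even if
the target is Stein and the source is a plane domain.

\begin{theorem}\label{thm1.1}
For every $n\ge 2$ there is a connected smooth affine variety $X$ of dimension $n$
which is an Oka manifold and has the following properties:
\begin{enumerate}
\item[(i)] there is no proper holomorphic immersion $\C^*\to X$,
\item[(ii)] there is no proper holomorphic map $\C\setminus\{1!,2!,3!,\ldots\}\to X$,
\item[(iii)] there is a compact set $K\subset X$ such that $X\setminus K'$ fails to be
Oka for every compact set $K'\supset K$.
\end{enumerate}
\end{theorem}

F.~Forstneri\v c \cite[\S 3.1]{Fo2} calls a Stein manifold $X$ {\it universal for proper
holomorphic embeddings} if every Stein manifold $M$ with $2\dim M<\dim X$ admits a proper
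holomorphic embedding into $X$. Universality for proper holomorphic immersions is defined
in the same way, with $2\dim M\le\dim X$. He asked there whether every Stein Oka manifold
is universal in these two senses. By Theorem \ref{thm1.1} both answers are negative, for
immersions in every dimension $n\ge2$ and for embeddings in every dimension $n\ge3$.

The problem lies between two groups of positive results. If the source is the disc,
the target needs no flexibility. J.~Globevnik \cite{Glo} found a proper holomorphic disc
through each point of an arbitrary Stein manifold of dimension at least $2$.
B.~Drinovec Drnov\v sek \cite{Dri} showed that the disc can also be kept off a closed
complete pluripolar set not containing that point, and deduced the existence of proper maps
from bordered Riemann surfaces which miss such a set; see \cite{DF} for further developments.
For arbitrary sources the best results concern Stein targets with the density property
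or the volume density property. These manifolds are Oka, and they are universal for proper
holomorphic embeddings and immersions by the work of R.~B.~Andrist, F.~Forstneri\v c,
T.~Ritter and E.~F.~Wold \cite{AW,AFRW,Fo3}. Moreover, Y.~Kusakabe \cite{Ku2} proved that
the complement of a compact holomorphically convex set in a Stein manifold with the density
property is Oka. Theorem \ref{thm1.1} shows that in none of these results can the density
hypothesis be weakened to the Oka property. Oka manifolds without any closed curves were
known before \cite[Example 9.8.3]{Fo1}, but such manifolds cannot be Stein.

We derive Theorem \ref{thm1.1} from a general construction. Let $B$ be a connected projective
manifold of dimension $N\ge1$, let $L$ be an ample line bundle on $B$, and fix a K\"ahler form
$\omega$ in the class $c_1(L)$. If $g$ is a holomorphic map from a plane domain to $B$, we
define $|g'|$ by $g^*\omega=|g'|^2\,dx\wedge dy$. Put $k=3N+1$. For nonzero holomorphic sections
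$s_1,\ldots,s_k$ of $L$ we set
$$H_i=\{s_i=0\},\qquad D=H_1\cup\cdots\cup H_k,\qquad Z_i=H_i\cap\bigcup_{j\ne i}H_j .$$
We call the sections {\it admissible} if
\begin{enumerate}
\item[(A1)] no point of $B$ lies on more than $N$ of the sets $H_1,\ldots,H_k$,
\item[(A2)] a holomorphic map $\C\to B$ with bounded derivative is constant whenever its image
lies in $D$ or in $B\setminus D$,
\item[(A3)] $B\setminus Z_i$ is an Oka manifold for $1\le i\le k$.
\end{enumerate}

\begin{theorem}\label{thm1.2}
Let $s_1,\ldots,s_k$ be admissible. Then there are a connected smooth affine Oka variety $X$ of
dimension $N+1$, a morphism $\pi\colon X\to B$, a compact set $K\subset X$ and a constant $C$
such that
\begin{enumerate}
\item[(i)] $X$ is covered by finitely many Zariski open sets, each isomorphic over $B$ to one of
the products $(B\setminus H_i)\times\C$, and every fibre of $\pi$ is a finite disjoint union of
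copies of $\C$,
\item[(ii)] $|(\pi\circ f)'(0)|\le C$ for every holomorphic map $f\colon\disc\to X\setminus K$,
\item[(iii)] $\pi\circ f$ extends holomorphically to $\disc$ for every holomorphic map
$f\colon\pdisc\to X\setminus K$,
\item[(iv)] if $a_j\in\C^*$ and $|a_{j+1}/a_j|\to\infty$, then there is no proper holomorphic map
$\C\setminus\{a_j;\,j\in\N\}\to X$,
\item[(v)] if $N=1$, then $X\setminus K$ is Kobayashi hyperbolic.
\end{enumerate}
\end{theorem}

Section 2 contains the proof of Theorem \ref{thm1.2}. In section 3 we find admissible sections on
every power of an elliptic curve, and Theorem \ref{thm1.1} follows.

The variety $X$ is obtained by the gluing method of Danielewski and Fieseler \cite{Fie}, which we
apply over a compact base. Its general fibre is a line, and over $D$ the fibre breaks into many
lines. The new observation is that a disc which stays outside a large compact set and whose
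projection crosses $D$ has to meet many of the components of $\pi^{-1}(D)$. Near infinity, $\pi$
therefore behaves as if it had multiple fibres over $D$. We turn this into an estimate by rescaling,
as in Bergweiler's proof of the Ahlfors islands theorem \cite{Ber} and in the orbifold version of
Brody's theorem due to Campana and Winkelmann \cite{CW}.

In dimension two we get a Stein Oka manifold which is hyperbolic near infinity.

\begin{corollary}\label{cor1}
There is a smooth affine Oka surface $X$, covered by finitely many Zariski open copies of $\C^2$,
in which the complement of a compact holomorphically convex set is Kobayashi hyperbolic.
\end{corollary}

\begin{proof}
Let $B=\P^1$ and let $H_1,\ldots,H_4$ be four distinct points. Then (A1) is clear, (A2) follows from
Picard's theorem, and (A3) holds since $\P^1$ is Oka. Apply Theorem \ref{thm1.2} and replace $K$
by its holomorphically convex hull.
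\end{proof}

Rational examples exist in all dimensions.

\begin{corollary}\label{cor2}
For every $n\ge2$ there is a smooth rational affine Oka variety $X$ of dimension $n$ with the
properties {\rm (ii)} and {\rm (iii)} of Theorem \ref{thm1.1}. No Stein manifold of dimension at
least $2$ with the density or the volume density property, in particular $\C^2$, admits a proper
holomorphic map to $X$.
\end{corollary}

\begin{proof}
Let $N=n-1$ and $B=\P^N$. There is a hypersurface $H\subset\P^N$ containing no nonconstant entire
curve \cite{MN}; for $N=1$ take a point. Choose $H_1,\ldots,H_k$ successively among the images of $H$
under projective automorphisms, so that $H_i$ contains no irreducible component of any intersection
of its predecessors. Then any $r$ of them meet in codimension at least $r$. This gives (A1), and it
gives (A3) by Theorem \ref{thmOka}(a) below. An entire curve in $D$ lies in one of the $H_i$, so it is
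constant. An entire curve in $\P^N$ which omits $2N+1$ hypersurfaces, no $N+1$ of which have a common
point, is constant as well (see \cite{Ere}). Thus (A2) holds.

The variety $X$ given by Theorem \ref{thm1.2} is rational by (i), and (iv) gives property (ii) of
Theorem \ref{thm1.1}. Let $f\colon\C\to X\setminus K$ be holomorphic. Applying Theorem
\ref{thm1.2}(ii) to $z\mapsto f(a+rz)$ and letting $r\to\infty$ we see that $\pi\circ f$ is constant.
If $K'\supset K$ is compact, then $X\setminus K'$ contains a small holomorphic disc on which $\pi$ is
not constant. This disc is not a limit of entire curves in $X\setminus K'$, so $X\setminus K'$ is not Oka.

Finally, every open Riemann surface maps properly to every Stein manifold of dimension at least $2$
with the density or the volume density property \cite{AW,AFRW,Fo3}. A proper holomorphic map from such a
manifold to $X$ would thus contradict (iv).
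\end{proof}

All our examples contain closed copies of $\C$, namely the components of the fibres of $\pi$. We do
not know whether every Stein Oka manifold of dimension at least $2$ contains a proper holomorphic
image of $\C$.

\section{Proof of Theorem 1.2}

We use the following facts about Oka manifolds. Part (a) is due to M.~Gromov \cite{Gro}; for (a) and
(b) see \cite[\S 5.6 and \S 6.4]{Fo1}. Part (c) is the localization theorem of Kusakabe
\cite[Theorem 1.4]{Ku1}.

\begin{theorem}\label{thmOka}
{\rm (a)} A complex manifold is Oka if it carries finitely many complete holomorphic vector fields
which span every tangent space. The complement in $\P^N$ of a (possibly empty) algebraic subset of
codimension at least $2$ is Oka.

{\rm (b)} If $Y'\to Y$ is a holomorphic covering or a holomorphic fibre bundle with fibre $\C$, then
$Y'$ is Oka if and only if $Y$ is Oka.

{\rm (c)} A complex manifold is Oka if each of its points has a Zariski open Oka neighborhood.
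\end{theorem}

We also use Brody's lemma \cite{Bro}: if $g_\nu\colon\disc\to B$ are holomorphic and
$|g_\nu'(0)|\to\infty$, then there are numbers $r_\nu\to\infty$ and holomorphic maps
$\varphi_\nu\colon r_\nu\disc\to\disc$ such that a subsequence of $g_\nu\circ\varphi_\nu$ converges
uniformly on compact sets to a nonconstant map $\C\to B$ with bounded derivative.

For a hyperbolic domain $G\subset\C$ let $\lambda_G$ be the density of its Poincar\'e metric,
normalized by $\lambda_\disc(0)=1$. Then $\lambda_{\pdisc}(z)=\bigl(2|z|\log(1/|z|)\bigr)^{-1}$, and
$\C\setminus\{0,1\}$ has finite area in this metric. For a holomorphic map $g\colon G\to B$ we have
\begin{equation}\label{lip}
|g'|\le C\lambda_G\quad\text{if}\quad |(g\circ\varphi)'(0)|\le C
\text{ for all holomorphic }\varphi\colon\disc\to G,
\end{equation}
as one sees by taking for $\varphi$ the universal covering maps.

The next lemma is a form of the big Picard theorem; compare \cite{Kwa}. We include the short proof.

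\begin{lemma}\label{ext}
{\rm (a)} A holomorphic map $g\colon\pdisc\to B$ with $\lim_{z\to0}|z|\,|g'(z)|=0$ extends
holomorphically to $\disc$.

{\rm (b)} Let $C>0$. The holomorphic maps $g\colon\pdisc\to B$ with $|g'|\le C\lambda_{\pdisc}$
extend holomorphically to $\disc$, and the extensions form a normal family.
\end{lemma}

\begin{proof}
Let $d$ be the distance on $B$ given by our norm. Since $B$ is compact, there are $\delta>0$ and $A\ge1$
such that for each $b\in B$ the ball $W_b=\{x;\,d(x,b)<\delta\}$ has a holomorphic chart $\psi$ with
$\psi(b)=0$ and $A^{-1}d(x,x')\le|\psi(x)-\psi(x')|\le A\,d(x,x')$.

Suppose that $|z|\,|g'(z)|\le\e$ for $0<|z|<r$, where $8A^2\e<\delta$. Then $g$ maps each circle
$\{|z|=t\}$, $0<t<r$, to a set of diameter at most $4\e$. Fix $t_0\in(0,r)$, put $b=g(t_0)$, and let
$I\subset(0,r)$ be the largest open interval containing $t_0$ such that $g(z)\in W_b$ for $|z|\in I$.
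By Cauchy's theorem the mean value of $\psi\circ g$ over $\{|z|=t\}$ does not depend on $t\in I$. Taking
$t=t_0$ we see that its norm is at most $4A\e$. Hence $|\psi(g(z))|\le8A\e$, and
$$d(g(z),b)\le8A^2\e<\delta\qquad(|z|\in I).$$
It follows that $I$ is closed in $(0,r)$, so $I=(0,r)$. Now Riemann's theorem applied to $\psi\circ g$
gives (a). For the maps in (b) the number $r$ can be chosen to depend only on $\e$ and $C$. Their
extensions are therefore equicontinuous at $0$. They are clearly equicontinuous at the other points, and
the Arzel\`a--Ascoli theorem applies.
\end{proof}

Let $s=s_1\cdots s_k$, a section of $L^k$ with zero set $D$. We say that a holomorphic map $g$ from a
plane domain to $B$ is {\it $m$-ramified} if $s\circ g$ has no zero of order less than $m$. Maps with
image in $D$ are $m$-ramified for every $m$. If $g$ is $m$-ramified and $\varphi$ is holomorphic, then
$g\circ\varphi$ is $m$-ramified.

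\begin{lemma}\label{ram}
There is $m\in\N$ such that every $m$-ramified map $\C\setminus\{0,1\}\to B$ is constant.
\end{lemma}

\begin{proof}
We first show that there are $m_0\in\N$ and $C_0>0$ such that $|g'(0)|\le C_0$ for every
$m_0$-ramified map $g\colon\disc\to B$. If not, there are $\nu$-ramified maps $g_\nu\colon\disc\to B$
with $|g_\nu'(0)|\ge\nu$. By Brody's lemma a nonconstant map $g\colon\C\to B$ with bounded derivative is
a limit of $\nu$-ramified maps with $\nu\to\infty$. By Hurwitz's theorem $s\circ g$ has no zero of finite
order. So $g(\C)$ lies in $D$ or in $B\setminus D$, contrary to (A2).

Let $a$ be the Poincar\'e area of $G=\C\setminus\{0,1\}$, and choose $m\ge m_0$ with $m>kaC_0^2$. Suppose
that $g\colon G\to B$ is $m$-ramified and nonconstant. By (\ref{lip}) and Lemma \ref{ext}(b), used near the
three punctures, $g$ extends to a holomorphic map $\P^1\to B$. By (\ref{lip}) on $G$ we get
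$$0<\deg g^*L=\int_G g^*\omega\le aC_0^2 .$$
The restriction of $g$ to $\C$ has bounded derivative, so $s\circ g\not\equiv0$ by (A2). This section has
$k\deg g^*L<m$ zeros, counted with multiplicity. Hence it has no zeros in $G$. On the other hand, each
$s_i\circ g$ has a zero in $\P^1$. Thus each $H_i$ contains one of the points $g(0)$, $g(1)$, $g(\infty)$, and
(A1) gives $k\le3N$, a contradiction.
\end{proof}

We fix $m$ as in Lemma \ref{ram} and define $X$. The varieties
$$U=B\setminus D,\qquad V_i=B\setminus H_i\quad(1\le i\le k)$$
are affine because $L$ is ample, and the $V_i$ cover $B$ by (A1). The regular function $\sigma_i=s/s_i^k$ on
$V_i$ vanishes exactly on $V_i\cap D$. For the pairs $\alpha=(i,l)$, $1\le i\le k$, $1\le l\le m$, choose
pairwise distinct complex numbers $c_\alpha$. Let $X_\alpha=V_i\times\C$, with points written as $(b,y_\alpha)$,
and put
\begin{equation}\label{tau}
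\pi(b,y_\alpha)=b,\qquad \tau(b,y_\alpha)=c_\alpha+\sigma_i(b)\,y_\alpha .
\end{equation}
The map $(\pi,\tau)$ identifies the part of $X_\alpha$ lying over $U$ with $X^\circ=U\times\C$. Let $X$ be
obtained by gluing all the $X_\alpha$ along $X^\circ$, with no other identifications. So
$X_\alpha\cap X_\beta=X^\circ$ for $\alpha\ne\beta$, and (\ref{tau}) defines morphisms $\pi\colon X\to B$ and
$\tau\colon X\to\C$. The sets
$$Y_\alpha=X_\alpha\setminus X^\circ=(V_i\cap D)\times\C$$
are closed in $X$ and pairwise disjoint, their union is $\pi^{-1}(D)$, and $\tau=c_\alpha$ on $Y_\alpha$.
Property (i) of Theorem \ref{thm1.2} is now evident.

\begin{lemma}\label{oka}
$X$ is a connected smooth affine variety and an Oka manifold.
\end{lemma}

\begin{proof}
By construction $X$ is a smooth connected scheme of finite type over $\C$. The affine open sets
$T_\alpha=\C\setminus\{c_\beta;\,\beta\ne\alpha\}$ cover $\C$. The set $\tau^{-1}(T_\alpha)$ misses $Y_\beta$
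for $\beta\ne\alpha$, so
$$\tau^{-1}(T_\alpha)=\Bigl\{x\in X_\alpha;\ \prod_{\beta\ne\alpha}(\tau(x)-c_\beta)\ne0\Bigr\}.$$
This is a principal open subset of the affine variety $X_\alpha$. Thus $\tau\colon X\to\C$ is an affine
morphism, and $X$ is affine. In particular, $X$ is a Hausdorff complex manifold, and it is Stein.

Fix $\alpha=(i,l)$ and choose $\beta=(j,l')$ with $j\ne i$. The set $V'=B\setminus\bigcup_{r\ne i}H_r$ satisfies
$$V'\subset V_j,\qquad V_i\cap V'=U,\qquad V_i\cup V'=B\setminus Z_i .$$
Let $X'$ be the union of $X_\alpha$ and of the open subset $V'\times\C$ of $X_\beta$. It is Zariski open in $X$.
The part of $X'$ over $V_i$ is $V_i\times\C$, and the part over $V'$ is $V'\times\C$. So
$\pi\colon X'\to B\setminus Z_i$ is a holomorphic fibre bundle with fibre $\C$, and $X'$ is Oka by (A3) and
Theorem \ref{thmOka}(b). Since $X_\alpha\subset X'$ and $\alpha$ was arbitrary, $X$ is Oka by Theorem
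\ref{thmOka}(c).
\end{proof}

Choose open sets $O_i$ covering $B$ such that $\overline O_i$ is a compact subset of $V_i$. If $N=1$, we also
require that $O_i$ contain the finite set $V_i\cap D$. For $R>0$ we define the compact set
$$K_R=\bigcup_{\alpha=(i,l)}\{(b,y_\alpha)\in X_\alpha;\ b\in\overline O_i,\ |y_\alpha|\le R\}.$$
By (\ref{tau}), for $\alpha=(i,l)$ we have
\begin{equation}\label{est}
|\tau(x)-c_\alpha|>R\,|\sigma_i(\pi(x))|>0\qquad(x\in X^\circ\setminus K_R,\ \pi(x)\in O_i).
\end{equation}

The heart of the proof is the next lemma.

\begin{lemma}\label{main}
Let $G\subset\C$ be a domain. Let $f_\nu$ be holomorphic maps into $X$ such that, for every compact set
$Q\subset G$ and every $R>0$, the map $f_\nu$ is defined near $Q$ and $f_\nu(Q)\cap K_R=\emptyset$ for all large
$\nu$. If $g_\nu=\pi\circ f_\nu$ converges to $g\colon G\to B$ uniformly on compact sets, then $g$ is
$m$-ramified.
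\end{lemma}

\begin{proof}
Let $z_0\in G$ be a zero of $s\circ g$ of finite order $\mu\ge1$. We must prove that $\mu\ge m$. Choose $i$ with
$g(z_0)\in O_i$, and a closed disc $Q\subset G$ centered at $z_0$ such that $g(Q)\subset O_i$ and $z_0$ is the
only zero of $\sigma_i\circ g$ in $Q$. Choose $\delta>0$ with $|\sigma_i\circ g|>\delta$ on $bQ$, and then
$R$ with
\begin{equation}\label{R}
R\delta>\max_{\alpha,\beta}|c_\alpha-c_\beta| .
\end{equation}
Fix $\nu$ so large that $f_\nu(Q)\cap K_R=\emptyset$, that $g_\nu(Q)\subset O_i$, that
$|\sigma_i\circ g_\nu|>\delta$ on $bQ$, and that $\sigma_i\circ g_\nu$ has exactly $\mu$ zeros in $Q$, counted
with multiplicity.

We claim that $f_\nu(Q)$ meets $Y_\alpha$ for each $\alpha=(i,l)$, $1\le l\le m$. Suppose that it misses one such
$Y_\alpha$, and let $h=\tau\circ f_\nu-c_\alpha$. Take $z\in Q$. If $f_\nu(z)\in X^\circ$, then $h(z)\ne0$ by
(\ref{est}). Otherwise $f_\nu(z)\in Y_\beta$ for some $\beta\ne\alpha$, and $h(z)=c_\beta-c_\alpha\ne0$. So $h$
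has no zeros in $Q$. We have $f_\nu(bQ)\subset X^\circ$, so $|h|>R\delta$ on $bQ$ by (\ref{est}). By the minimum
principle $|h|>R\delta$ on $Q$. However, at a zero of $\sigma_i\circ g_\nu$ the point $f_\nu(z)$ lies in some
$Y_\beta$, and there $|h(z)|=|c_\beta-c_\alpha|$. This contradicts (\ref{R}) and proves the claim.

The $m$ sets $Y_{(i,l)}$ are pairwise disjoint and lie over $D$. Hence $\sigma_i\circ g_\nu$ has at least $m$
distinct zeros in $Q$, and $\mu\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
It remains to choose $K$ and $C$ and to verify (ii)--(v).

Suppose that (ii) fails for $K=K_\nu$ and $C=\nu$, for every $\nu\in\N$. Then there are holomorphic maps
$f_\nu\colon\disc\to X\setminus K_\nu$ with $|(\pi\circ f_\nu)'(0)|>\nu$. By Brody's lemma a subsequence of
suitable maps $\pi\circ f_\nu\circ\varphi_\nu$ converges to a nonconstant map $g\colon\C\to B$. This map is
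$m$-ramified by Lemma \ref{main}, which contradicts Lemma \ref{ram}. Therefore (ii) holds with $K=K_R$ for some
$R$ and $C$, which we now fix. By (\ref{lip}),
\begin{equation}\label{lip2}
|(\pi\circ f)'|\le C\lambda_G
\end{equation}
for every hyperbolic domain $G\subset\C$ and every holomorphic map $f\colon G\to X\setminus K$. Together with
Lemma \ref{ext}(b) this gives (iii).

\medskip

To prove (iv), let $S=\{a_j;\,j\in\N\}$ and suppose that $f\colon\C\setminus S\to X$ is proper and holomorphic.
Since $f^{-1}(K)$ is compact, (iii) shows that $\pi\circ f$ extends to a holomorphic map $g\colon\C\to B$. We
claim that
\begin{equation}\label{decay}
\lim_{z\to\infty}|z|\,|g'(z)|=0 .
\end{equation}
Let $t_\nu\to\infty$ in $\C$, and put $f_\nu(z)=f(t_\nu z)$, $g_\nu(z)=g(t_\nu z)$ and $S_\nu=t_\nu^{-1}S$. It is
enough to show that $|g_\nu'(1)|\to0$ along a subsequence. Since $|a_{j+1}/a_j|\to\infty$, each compact subset of
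$\C^*$ contains at most one point of $S_\nu$ for all large $\nu$. After passing to a subsequence we have one of two
cases. Either there are points $p_\nu\in S_\nu$ converging to some $p\in\C^*$, or each compact subset of $\C^*$
misses $S_\nu$ for all large $\nu$. In the second case put $p=1$. In both cases each compact subset of
$G=\C^*\setminus\{p\}$ misses $S_\nu$ for all large $\nu$. As $f$ is proper, the maps $f_\nu$ on such a compact set
eventually avoid any given compact subset of $X$.

By (\ref{lip2}) the sequence $g_\nu$ is normal on $G$, and in the second case on all of $\C^*$. In the first case,
for large $\nu$ the map $z\mapsto f_\nu(p_\nu+pz/2)$ is defined on $\pdisc$ and avoids $K$. By (\ref{lip2}) and
Lemma \ref{ext}(b) the sequence $g_\nu$ is then normal near $p$ too. So a subsequence converges, uniformly on compact
sets, to a holomorphic map $\C^*\to B$. Its restriction to $G$ is $m$-ramified by Lemma \ref{main}, hence constant by
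Lemma \ref{ram}. This proves (\ref{decay}).

By Lemma \ref{ext}(a), applied to $g(1/z)$, the map $g$ extends holomorphically to $\P^1$. We next find $r>0$ and a
holomorphic function $h$ on $\{|z|>r\}\setminus S$ such that
\begin{equation}\label{h}
|h|>R,\qquad \lim_{z\to a_j}h(z)=\infty\quad\text{whenever }|a_j|>r .
\end{equation}
If $g(\P^1)\subset D$, then $g$ is constant by (A2). In this case $f$ is a proper map to one component of a fibre of
$\pi$, that is, to a copy of $\C$, and we take $h=f$ and $r$ large. Otherwise $g^{-1}(D)$ is finite. Choose $i$ with
$g(\infty)\in O_i$, and $r$ so large that $f^{-1}(K)\subset\{|z|\le r\}$ and $g(z)\in O_i\cap U$ for $r<|z|<\infty$.
Let $\alpha=(i,1)$. Then $f$ maps $\{|z|>r\}\setminus S$ into $X_\alpha\setminus K$, and $h=y_\alpha\circ f$ satisfies
$|h|>R$. As $z\to a_j$, the point $f(z)=(g(z),h(z))$ leaves every compact set while $g(z)$ stays in $\overline O_i$.
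So $h(z)\to\infty$, and (\ref{h}) holds.

By (\ref{h}) the bounded function $1/h$ extends holomorphically to $\{|z|>r\}\cup\{\infty\}$, and its zeros $a_j$
accumulate at $\infty$. So it vanishes identically, which is impossible. This proves (iv).

\medskip

Finally let $N=1$ and $x\in X\setminus K$. There is $\alpha=(i,l)$ with $x\in X_\alpha$ and $\pi(x)\in O_i$. This is
clear if $x\in X^\circ$, and for $x\in Y_\alpha$ it follows from $V_i\cap D\subset O_i$. On $\pi^{-1}(O_i)\setminus K$
define a function $\eta$ by $\eta=1/y_\alpha$ at the points of $X_\alpha$, and by $\eta=0$ at the other points. Near
$Y_\beta$, $\beta\ne\alpha$, we have $\eta=(\sigma_i\circ\pi)/(\tau-c_\alpha)$. So $\eta$ is holomorphic, and
$|\eta|<1/R$.

By (\ref{lip2}) there are a neighborhood $W$ of $x$ and $\rho\in(0,1)$ such that $\pi(f(\rho\disc))\subset O_i$ for
every holomorphic map $f\colon\disc\to X\setminus K$ with $f(0)\in W$. For such $f$ we have
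$$|(\pi\circ f)'(0)|\le C,\qquad |(\eta\circ f)'(0)|\le\frac1{\rho R}.$$
The map $(\pi,\eta)$ is biholomorphic near $x$. Hence the Kobayashi--Royden metric of $X\setminus K$ is bounded from
below near $x$ by a Hermitian metric. As $x$ was arbitrary, $X\setminus K$ is Kobayashi hyperbolic \cite{Roy}.
\end{proof}

\section{Proof of Theorem 1.1}

Let $E$ be an elliptic curve, $N\ge1$ and $B=E^N$. Let $L$ be the $N$-th power of a very ample line bundle on $B$. The
values of a section of $L$ can then be prescribed arbitrarily at any $N+1$ distinct points.

\begin{lemma}\label{torus}
There are admissible sections $s_1,\ldots,s_k$ of $L$.
\end{lemma}

\begin{proof}
For $v\in\Z^N\setminus\{0\}$ let $E_v=\{(v_1t,\ldots,v_Nt);\,t\in E\}$. This elliptic curve in $B$ depends only on the
direction of $v$. Let $\cE$ be the union of all the $E_v$. We claim that the sections can be chosen so that (A1) holds and
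\begin{enumerate}
\item[(a)] no $H_i$ contains a translate of a nonzero abelian subvariety of $B$,
\item[(b)] for each $b\in B$ and each $i$ the set $Z_i\cap(b+\cE)$ has at most $N$ points.
\end{enumerate}
Consider the vector space $\Sigma=H^0(B,L)^k$. The union of an algebraic family of linear subspaces of codimension $r$ in
$\Sigma$, whose parameter space has dimension less than $r$, lies in a proper algebraic subset of $\Sigma$. We use this
three times.

If (A1) fails, some $N+1$ of the sections vanish at a point $b$. These are $N+1$ independent conditions with $N$ parameters.
Next, $B$ has only countably many abelian subvarieties. In each nonzero one fix distinct points $t_0,\ldots,t_N$. If (a) fails,
some $s_i$ vanishes at $b+t_0,\ldots,b+t_N$ for one of these tuples and some $b$. These are again $N+1$ independent conditions
with $N$ parameters. If (b) fails, there are vectors $v^0,\ldots,v^N$, a point $b$ and distinct points $t_l\in E_{v^l}$ such that
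two of the sections vanish at each point $b+t_l$. For fixed vectors and fixed indices of the sections these are $2N+2$ independent
conditions with $2N+1$ parameters. Altogether we have excluded a countable union of proper algebraic subsets of $\Sigma$, and the
claim follows.

We verify (A2). By Liouville's theorem a nonconstant holomorphic map $g\colon\C\to B$ with bounded derivative has the form
$g(z)=b+[zw]$, where $w\in\C^N\setminus\{0\}$ and the brackets denote the covering $\C^N\to B$. The Zariski closure of its image is
a translate of a nonzero abelian subvariety. By (a), no such map has its image in $D$. Suppose that $g(\C)\cap D=\emptyset$, and let
$g(z_\nu)\to b'$. The maps $z\mapsto g(z_\nu+z)$ omit $D$ and converge to $z\mapsto b'+[zw]$, whose image is not contained in $D$.
Hurwitz's theorem gives $b'\notin D$. So $g(\C)$ is relatively compact in the affine variety $B\setminus D$, and $g$ is constant, a
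contradiction.

It remains to verify (A3). If $N=1$, then $Z_i=\emptyset$ and $E$ is Oka by Theorem \ref{thmOka}(a). Let $N\ge2$ and
$b\in B\setminus Z_i$. We first show that the vectors $v$ with
\begin{equation}\label{miss}
(b+E_v)\cap Z_i=\emptyset
\end{equation}
span $\C^N$. By (b), condition (\ref{miss}) says that $E_v$ avoids a certain set of at most $N$ nonzero points of $\cE$. Let $u$ be one
of them. If $u$ has infinite order, it lies on only one of the curves $E_v$, since two distinct such curves meet in a finite group. If
$u$ has finite order, some multiple $u'$ of $u$ has prime order $p$. When $u\in E_v$ and $v$ is primitive, we have
$u'=(v_1t,\ldots,v_Nt)$ with $t\in E$ of order $p$. Thus $u'$ determines the line in $\F_p^N$ spanned by the reduction of $v$ modulo $p$.
Call this line forbidden.

There are at most $N$ forbidden lines in all, while $\F_p^N$ contains at least $2^N-1>N$ lines through the origin. Let $P$ be the product
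of the primes which have occurred. By the Chinese remainder theorem there is $v^*\in\Z^N$ whose reduction modulo each of these primes is
nonzero and lies on no forbidden line. If $v\in v^*+P\Z^N$ is nonzero, the same is true of $v$ and of the primitive vector in its
direction. Hence all these vectors $v$, except those in at most $N$ directions, satisfy (\ref{miss}). They span $\C^N$.

Condition (\ref{miss}) means that $b$ lies outside the algebraic set $Z_i+E_v$. Since $B\setminus Z_i$ is quasi-compact in the Zariski
topology, there is a finite set $F\subset\Z^N\setminus\{0\}$ such that, for each $b\in B\setminus Z_i$, the vectors $v\in F$ satisfying
(\ref{miss}) span $\C^N$. Let $\Omega\subset\C^N$ be the preimage of $B\setminus Z_i$. For $v\in F$ the preimage of $Z_i+E_v$ in $\C^N$ is a
closed analytic set which is invariant under translations by $\C v$. It is therefore the common zero set of finitely many entire functions
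$\theta$ which are constant in the direction $v$. The vector field $\theta v$ has the flow $z\mapsto z+t\theta(z)v$, $t\in\C$. This flow fixes
each point of $\C^N\setminus\Omega$, so the field is complete on $\Omega$. These finitely many fields span the tangent space at each point of
$\Omega$. By Theorem \ref{thmOka}(a) and (b), the manifold $\Omega$ and its quotient $B\setminus Z_i$ are Oka.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Let $N=n-1$ and apply Theorem \ref{thm1.2} to the sections given by Lemma \ref{torus}. Properties (ii) and (iii) of Theorem \ref{thm1.1} follow
exactly as in the proof of Corollary \ref{cor2}.

Let $f\colon\C^*\to X$ be a proper holomorphic map. It sends punctured neighborhoods of $0$ and $\infty$ into $X\setminus K$. By Theorem
\ref{thm1.2}(iii), $\pi\circ f$ extends to a holomorphic map $\P^1\to E^N$. This map lifts to $\C^N$, so it is constant. Hence $f$ is a proper map
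to one component of a fibre of $\pi$, which is a copy of $\C$. If $f$ were an immersion, it would be a covering map $\C^*\to\C$. This is impossible
since $\C$ is simply connected and $\C^*$ is not, and (i) is proved.
\end{proof}

\end{document}
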